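# BICROSSPRODUCT STRUCTURE OF ALL κ-CONTRACTIONS AND THEIR NON-COMMUTATIVE SPACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** We show that the bicrossproduct form of the κ-Poincaré algebra is a general property of contraction. An arbitrary quantised enveloping algebra has a κ-contraction along a subalgebra $\mathfrak h$ if and only if $\mathfrak h$ is coisotropic. The limit does not depend on the choice of generators and is always a cocycle bicrossproduct, whose action and coaction we give in closed form. A single 3-form decides whether the cocycles can be removed and whether there is a covariant analogue of κ-Minkowski space. For Drinfeld–Jimbo algebras the cocycles vanish along every coisotropic subalgebra. In particular, the Iwasawa bicrossproduct of every semisimple Lie algebra is a contraction of the corresponding $U_q(\mathfrak g)$.

&nbsp;

**1.** The κ-Poincaré algebra was obtained [1] from $U_q(so(3,2))$ by a contraction [2] in which the radius $R$ tends to infinity with $R\log q$ fixed. Majid and Ruegg [3] found a change of generators that exhibits it as a bicrossproduct of the Lorentz algebra with a commutative Hopf algebra of momenta. They deduced that it acts covariantly on a non-commutative spacetime.

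Classically, every İnönü–Wigner contraction is a semidirect product. The quantum counterpart of this fact has been studied one family at a time. De Azcárraga and Pérez Bueno [4] examined which known contractions are bicrossproducts, with or without cocycles. The inhomogeneous Cayley–Klein algebras were settled in [5,6], and [6] remarks that the general correspondence is not straightforward. Even the existence of the limit has usually been checked by hand. Ballesteros et al. [7] observed that, in all worked examples, convergence of the Lie bialgebra suffices for convergence of the Hopf algebra. Young and Zegers [8] proved that a class of contracted algebras are cochain twists, and contractions of universal $T$-matrices were recently treated in [9]. We know of no general structure theorem, and our purpose is to prove one.

Let $U$ be any quantised enveloping algebra over $\mathbb C[[\hbar]]$ of a finite-dimensional Lie bialgebra $(\mathfrak g,\delta)$, and let $\mathfrak h\subset\mathfrak g$ be a subalgebra. It is *coisotropic* if $\delta\mathfrak h\subset\mathfrak h\wedge\mathfrak g$, that is, if its annihilator $\mathfrak s=\mathfrak h^\perp$ is a subalgebra of $\mathfrak g^*$. In that case
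$$\mathfrak l=\mathfrak h\oplus\mathfrak s$$
is a subalgebra of the double $\mathfrak g\oplus\mathfrak g^*$ [10], so $(\mathfrak h,\mathfrak s)$ is a matched pair. Let $S$ be the formal group of $\mathfrak s$ and $T$ its Hopf algebra of functions. We prove the following.

**(A)** *The κ-contraction $U_\kappa$ of $U$ along $\mathfrak h$ exists for some choice of generators if and only if $\mathfrak h$ is coisotropic. All choices for which it exists give the same limit. This limit is a cocycle bicrossproduct of $U(\mathfrak h)$ and $T$, given by (7)–(11) below.*

**(B)** *As an extension of $U(\mathfrak h)$ by $T$, it is determined by the matched pair and a closed 3-form $\Omega$ on $\mathfrak l$. The cocycles can be removed if and only if $\Omega=d\omega$ for a 2-form with $\omega|_{\mathfrak h}=0$ and $\omega|_{\mathfrak s}=0$.*

**(C)** *It acts covariantly on a quantum space, as defined in Section 3, if and only if $\Omega=d\omega$ for a 2-form with $\omega|_{\mathfrak h}=0$.*

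**(D)** *If $U$ is a Drinfeld–Jimbo algebra, then for every coisotropic $\mathfrak h$ we have $U_\kappa=U(\mathfrak h)\,{\triangleright\!\!\blacktriangleleft}\,T$, without cocycles, acting covariantly on $U(\mathfrak s)$.*

The results of [3] are the case $so(5)\supset so(4)$ of (D), in a particular real form.

Our main tool is Drinfeld's quantum duality principle [11,12]. Ciccoli and Gavarini [13] extended it to coisotropic subgroups that come with a quantisation. We assume no quantisation of $\mathfrak h$. Our construction is a non-commutative version of the Néron blow-up of a group scheme [14], and a similar extension of a conormal bundle occurs in [15]. Cocycle bicrossproducts are described in [16]. The passage from their cocycles to Lie algebra cohomology, used in (B), is the infinitesimal form of Kac's theory developed by Masuoka [17]. We include a direct proof of the part that we need.

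&nbsp;

**2.** Choose a basis $X_a$ of $\mathfrak h$ and complete it by elements $Y_i$ to a basis of $\mathfrak g$. Lift these to elements of $\ker\epsilon\subset U$, denoted by the same letters. The ordered monomials $Y^\beta X^\alpha$ are a topological basis of $U$. Repeated indices are summed and tensor products are completed. Put
$$\hbar=\frac1{\kappa R},\qquad P_i=\frac{Y_i}{R},\qquad p_i=\hbar Y_i=\frac{P_i}{\kappa}.\tag{1}$$
The κ-contraction *exists* in these generators if the structure constants of the product and coproduct in the basis $P^\beta X^\alpha$ converge as $R\to\infty$, order by order in $1/\kappa$.

We work with $p_i$, which amounts to setting $\kappa=1$. In the basis $p^\beta X^\alpha$ the structure constants are Laurent series in $\hbar$, and convergence means that no negative powers occur. So let
$$B=\Big\{\sum c_{\beta\alpha}(\hbar)\,Y^\beta X^\alpha\in U\ :\ \hbar^{|\beta|}\text{ divides }c_{\beta\alpha}\Big\}\tag{2}$$
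be the closed span of the $\hbar^mp^\beta X^\alpha$ with $m\ge0$. The contraction exists exactly when $BB\subset B$ and $\Delta B\subset B\otimes B$, and then
$$U_\kappa=B/\hbar B .$$
Its elements are the series $\sum_\beta p^\beta c_\beta(X)$, where each $c_\beta$ is an ordered polynomial.

Suppose that the contraction exists. The coefficient of $Y_i\otimes Y_j$ in $\Delta X_a$ is then divisible by $\hbar^2$. Hence $\delta X_a=\hbar^{-1}(\Delta-\Delta^{\rm op})X_a \bmod\hbar$ has no such term, and $\mathfrak h$ is coisotropic.

Next we describe $B$ without generators. Let $J$ be the set of $\mathbb C[[\hbar]]$-linear functionals on $U$ whose reduction modulo $\hbar$ vanishes on $U(\mathfrak h)$. Functionals are multiplied by means of $\Delta$. We claim that
$$B=\{b\in U:\ J^n(b)\subset\hbar^n\mathbb C[[\hbar]]\ \text{ for all }n\}.\tag{3}$$
Since $B$ reduces to $U(\mathfrak h)$ modulo $\hbar U$, we have $J(B)\subset\hbar\mathbb C[[\hbar]]$. The iterated coproducts send $B$ into $B^{\otimes n}$, which gives the inclusion $\subset$.

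Conversely, let $b=\hbar^nb'$ belong to the right-hand side. The algebra $U(\mathfrak g)^*$ is the power series ring in variables dual to the $Y_i,X_a$, and $J$ reduces to the ideal generated by those dual to the $Y_i$. The $(n+1)$-st power of this ideal kills $b'\bmod\hbar$, which is therefore a combination of monomials $Y^\beta X^\alpha$ with $|\beta|\le n$. Thus $b\in B+\hbar^{n+1}U$. We subtract the part in $B$ and repeat. As $B$ is closed, (3) follows. So $U_\kappa$ depends only on $U$ and $\mathfrak h$. Formula (3) also shows that a $*$-structure with $\hbar^*=\pm\hbar$ that preserves $\mathfrak h$ descends to $U_\kappa$.

From now on $\mathfrak h$ is coisotropic. We construct generators in which the limit exists, using three facts.

(i) Let $F$ be a vector-valued function on a formal group, without constant or linear term. Suppose that $F(ss')=L(s,s')F(s)+L'(s,s')F(s')$, where the matrices $L,L'$ equal $1$ at the identity. Then $F=0$. Indeed, its lowest homogeneous part would be additive, hence linear.

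(ii) Let $\psi(p,p')$ be a homogeneous polynomial of degree $n$, vanishing when $p=0$ or $p'=0$, with
$$\psi(p,p')+\psi(p+p',p'')=\psi(p',p'')+\psi(p,p'+p'').$$
If $n\geq3$, or if $n=2$ and $\psi$ is symmetric, then $\psi=f(p+p')-f(p)-f(p')$ with $f$ homogeneous of degree $n$ [18, Prop. 2.2].

(iii) Quantum duality ([11, §7]; [12, Theorem 1.6 and its proof]). With $\Delta^{(n)}:U\to U^{\otimes n}$ the iterated coproduct, the set
$$U'=\{a\in U:({\rm id}-\epsilon)^{\otimes n}\Delta^{(n)}a\in\hbar^nU^{\otimes n}\text{ for all }n\}$$
is a quantised formal series Hopf algebra. The quotient $U'/\hbar U'$, with the bracket $\hbar^{-1}[\ ,\ ]$, is the algebra of functions on the formal Poisson group $G^*$ with Lie algebra $\mathfrak g^*$. Suppose that $z_k\in U'\cap\ker\epsilon$ lift a system of coordinates on $G^*$. Then $U'$ consists of all series in $\hbar$ and the ordered monomials in the $z_k$. The elements $z_k/\hbar$ lie in $U$ and lift the basis $(dz_k)_e$ of $\mathfrak g$.

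Let $y^a,x^i$ be the basis of $\mathfrak g^*$ dual to $X_a,Y_i$, so that the $x^i$ span $\mathfrak s$. We use the coordinates
$$g=\exp(u_ay^a)\exp(p_ix^i)$$
on $G^*$. Then $S=\{u=0\}$, $T=\mathbb C[[p]]$, and the functions invariant under right translation by $S$ are the series in $u$ alone.

We recall why these invariant functions form a Poisson subalgebra. The right-trivialised Poisson tensor, restricted to $S$ and projected to $\Lambda^2(\mathfrak g^*/\mathfrak s)$, is a group 1-cocycle. Its linear part vanishes because $[\mathfrak h,\mathfrak h]\subset\mathfrak h$, so it vanishes by (i). Thus $S$ is a coisotropic submanifold of $G^*$, and $G^*\times S$ is one of $G^*\times G^*$. Multiplication is a Poisson map. Hence, if $f(gg')-f(g)$ and $f'(gg')-f'(g)$ vanish on $G^*\times S$, so does $\{f,f'\}(gg')-\{f,f'\}(g)$. It follows that
$$\{u_a,u_b\}=C_{ab}^cu_c+O(u^2),\tag{4}$$
where $C_{ab}^c$ are the structure constants of $\mathfrak h$.

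Moreover, $u_a(gg')$ is independent of $p'$ and equals $u_a$ when $u'=0$. So
$$u_a(gg')=u_a+A_a^b(p)\,u'_b+(\text{terms of degree}\ge2\text{ in }u,u').\tag{5}$$
Here $A(s)$ is the matrix of ${\rm Ad}_s$ on $\mathfrak g^*/\mathfrak s$, the tangent space of $G^*/S$ at its base point.

Lift $u_a,p_i$ to $U'\cap\ker\epsilon$ in any way and take
$$X_a=u_a/\hbar,\qquad Y_i=p_i/\hbar .$$
Give $\hbar$ and the $u_a$ weight $1$, and the $p_i$ weight $0$. Let $I_n\subset U'$ consist of the series whose monomials $\hbar^mp^\beta u^\alpha$ all have weight at least $n$. By (iii) and (4),
$$[u_a,u_b]\in\hbar I_1,\qquad [u_a,p_i]\in\hbar U',\qquad[p_i,p_j]\in\hbar U'.\tag{6}$$

Every word in $\hbar,u,p$ of weight at least $n$ lies in $I_n$. This is trivial for $n=0$, and we proceed by induction. By (6), exchanging two adjacent letters changes the word by $\hbar$ times a convergent sum of words of weight at least $n-1$. The change lies in $\hbar I_{n-1}\subset I_n$, and finitely many exchanges put the word in order.

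Consequently $I_nI_m\subset I_{n+m}$, and the increasing union $\bigcup_n\hbar^{-n}I_n$ is an algebra. It lies in $B$ and contains every $\hbar^mp^\beta X^\alpha$, so its closure $B$ is an algebra. We have $\Delta p_i\in U'\otimes U'\subset B\otimes B$. By (5) every term of $\Delta u_a$ has weight at least $1$, so $\Delta X_a\in B\otimes B$ also. The antipode preserves $U'$, and it preserves $I_1$ because $S$ is a subgroup. It therefore preserves $B$. Thus the contraction exists and is a Hopf algebra.

To read off its relations, note that $I_n\subset\hbar^nB$ and that the image of $U'$ in $U_\kappa$ is $U'/I_1=T$. Modulo weight $2$, the elements $\hbar^{-1}[u_a,u_b]$ and $\Delta u_a$ differ from (4) and (5) by $\hbar$ times functions $\chi_{ab}\in T$ and $\psi_a\in T\otimes T$. Dividing by $\hbar$, we obtain, for $f,f'\in T$,
$$[f,f']=0,\qquad(\Delta f)(s,s')=f(ss'),\qquad[X_a,f]=v_af,\tag{7}$$
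$$[X_a,X_b]=C_{ab}^cX_c+\chi_{ab},\tag{8}$$
$$\Delta X_a=X_a\otimes1+A_a^b\otimes X_b+\psi_a .\tag{9}$$
Here $v_a=\{u_a,\cdot\}|_S$ is a vector field on $S$. The counit shows that $v_a$ and $\chi_{ab}$ vanish at $e$, and that $\psi_a(s,e)=\psi_a(e,s)=0$. Setting $p=0$ gives a Hopf algebra map $\pi:U_\kappa\to U(\mathfrak h)$. The relations (7)–(9), with the basis $p^\beta X^\alpha$, are those of a cocycle bicrossproduct with action $v$, coaction $A$ and cocycles $\chi,\psi$.

The action and coaction can be computed inside $\mathfrak l$. We use subscripts $\mathfrak h,\mathfrak s$ for the two components of an element of $\mathfrak l$. Invariance of the pairing on the double turns the description of $A$ after (5) into
$${\rm Ad}_{s^{-1}}X_a=A_a^b(s)X_b+w_a(s),\qquad w_a(s)\in\mathfrak s,\tag{10}$$
which also defines $w_a$. We claim that
$$(v_af)(s)=-\frac{d}{dt}\Big|_{t=0}f\big(s\,e^{tw_a(s)}\big).\tag{11}$$
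Applying $\Delta$ to the last relation in (7) gives $\Delta(v_af)=D_a\Delta f$, where $D_a=v_a\otimes1+A_a^b\otimes v_b$. So the left-trivialised field $\tilde v_a(s)=s^{-1}v_a(s)$ obeys
$$\tilde v_a(ss')={\rm Ad}_{s'^{-1}}\tilde v_a(s)+A_a^b(s)\tilde v_b(s').$$
By (10), $w_a$ obeys the same equation. To first order in $x\in\mathfrak s$,
$$\langle\tilde v_a(e^x),Y_i\rangle=\langle x,[X_a,Y_i]\rangle=-\langle[X_a,x],Y_i\rangle=-\langle w_a(e^x),Y_i\rangle .$$
Hence $\tilde v+w=0$ by (i). *This proves the structure theorem (A).*

We turn to the cocycles. The terms free of $X$ in the Jacobi identity, in the compatibility of (8) with (9), and in coassociativity are, respectively,
$$\sum_{\text{cyclic }a,b,c}\big(v_a\chi_{bc}+C_{bc}^d\chi_{ad}\big)=0,\tag{12}$$
$$\Delta\chi_{ab}-\chi_{ab}\otimes1-A_a^cA_b^d\otimes\chi_{cd}=D_a\psi_b-D_b\psi_a-C_{ab}^c\psi_c,\tag{13}$$
$$\psi_a(s,s')+\psi_a(ss',s'')=A_a^b(s)\psi_b(s',s'')+\psi_a(s,s's'').\tag{14}$$
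The other terms do not involve $\chi,\psi$. The solution $\chi=\psi=0$ is the ordinary bicrossproduct $U(\mathfrak h)\,{\triangleright\!\!\blacktriangleleft}\,T$ of the matched pair [16].

Let $\chi'_{ab}(x)$ be the linear part of $\chi_{ab}(e^x)$, and $\psi'_a(x,x')$ the bilinear part of $\psi_a(e^x,e^{x'})$. Define $\Omega\in\Lambda^3\mathfrak l^*$ by $\Omega|_{\mathfrak h}=\Omega|_{\mathfrak s}=0$ and
$$\Omega(X_a,X_b,x)=\chi'_{ab}(x),\qquad\Omega(X_a,x,x')=\psi'_a(x,x')-\psi'_a(x',x).\tag{15}$$
We use the Chevalley–Eilenberg differential of $\mathfrak l$, which on 2-forms is
$$d\omega(\xi,\xi',\xi'')=-\omega([\xi,\xi'],\xi'')+\omega([\xi,\xi''],\xi')-\omega([\xi',\xi''],\xi).$$
We also use $e^xe^{x'}=e^{x+x'+[x,x']/2+\cdots}$ and the expansions
$$A_a^b(e^x)X_b=X_a+[X_a,x]_{\mathfrak h}+\cdots,\qquad\tilde v_a(e^x)=-[X_a,x]_{\mathfrak s}+\cdots.\tag{16}$$
The linear part of (12) then reads $d\Omega(X_a,X_b,X_c,x)=0$. The skew bilinear part of (13) reads $d\Omega(X_a,X_b,x,x')=0$. The alternating trilinear part of (14) reads $d\Omega(X_a,x,x',x'')=0$. The remaining components vanish because $\mathfrak h$ and $\mathfrak s$ are subalgebras. So $\Omega$ is closed.

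A change of generators $X_a\to X_a+f_a$, with $f_a\in T$ and $f_a(e)=0$, preserves the form (7)–(9). It gives
$$\chi_{ab}\to\chi_{ab}+v_af_b-v_bf_a-C_{ab}^cf_c,\qquad\psi_a\to\psi_a+\Delta f_a-f_a\otimes1-A_a^b\otimes f_b .\tag{17}$$
By (16), this adds $dt$ to $\Omega$, where $t$ is the 2-form with $t(X_a,x)=(df_a)_e(x)$ and $t|_{\mathfrak h}=t|_{\mathfrak s}=0$.

Every isomorphism between two Hopf algebras of the form (7)–(11) that induces the identity on $T$ and on $U(\mathfrak h)$ is such a change. Indeed, the difference $z$ between $X_a$ and the image of $X_a$ satisfies $({\rm id}\otimes\pi)\Delta z=z\otimes1$. Subtract from $z$ its part in $T$, and let $\sum p^\beta c_\beta(X)$ be the terms of lowest order in $p$ that remain. They satisfy $\Delta c_\beta=c_\beta\otimes1$ in $U(\mathfrak h)$, so the $c_\beta$ are constants and hence zero. Thus $z\in T$.

Conversely, take two solutions of (12)–(14) whose 3-forms differ by some $dt$ of this kind. A change (17) with linear $f_a$ makes the 3-forms equal. The difference $(\tilde\chi,\tilde\psi)$ of the two solutions again satisfies the linear equations (12)–(14). The lowest homogeneous part of $\tilde\psi$ meets the hypotheses of (ii), since it is symmetric if its degree is $2$. We remove it by (17) with $f_a$ of the same degree, which leaves $\Omega$ unchanged. Repeating this, we obtain a convergent change of generators after which $\tilde\psi=0$. Then (13) and (i) give $\tilde\chi=0$.

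Thus two such extensions are equivalent exactly when their 3-forms differ by $dt$ with $t|_{\mathfrak h}=t|_{\mathfrak s}=0$. *This proves (B).*

&nbsp;

**3.** We now look for the analogue of κ-Minkowski space. By a *quantum space* for $U_\kappa$ we mean a unital associative algebra $M$ with a covariant action,
$$h\triangleright(mm')=(h_{(1)}\triangleright m)(h_{(2)}\triangleright m'),\qquad h\triangleright1=\epsilon(h)1,$$
which as a $T$-module is the space of polynomials in the $x^i$, with $p_i$ acting as $\partial/\partial x^i$. The action is assumed continuous, meaning that each element is killed by all terms of sufficiently high order in $p$. Nothing further is assumed about the product.

Suppose first that $\chi=\psi=0$. Here the argument of [3] applies. By (9), the closed right ideal generated by $\mathfrak h$ is a coideal. The quotient by it is the coalgebra $T$, which is therefore a right module coalgebra. Its continuous dual $U(\mathfrak s)$ is a quantum space, with
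$$\langle f,f'\triangleright m\rangle=\langle ff',m\rangle,\qquad\langle f,X_a\triangleright m\rangle=-\langle v_af,m\rangle .$$
By (9) and (16), the action of $X\in\mathfrak h$ is computed recursively from
$$X\triangleright(xm)=[X,x]_{\mathfrak s}\,m+x\,(X\triangleright m)+[X,x]_{\mathfrak h}\triangleright m,\qquad x\in\mathfrak s.\tag{18}$$

Now let the cocycles be arbitrary and suppose that a quantum space $M$ exists. The common kernel of the $p_i$ is $\mathbb C1$. For each $x\in\mathfrak s$ choose, linearly in $x$, an element $\hat x\in M$ with
$$f\triangleright\hat x=f(e)\hat x+(df)_e(x)1,\qquad f\in T.$$
This condition fixes $\hat x$ up to a constant. Covariance shows that $[\hat x,\hat x']$ satisfies it with $[x,x']$ in place of $x$. Relations (7) and (16) show that $X\triangleright\hat x$ satisfies it with $[X,x]_{\mathfrak s}$ in place of $x$. So there is a 2-form $\omega$ on $\mathfrak l$, with $\omega|_{\mathfrak h}=0$, such that
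$$[\hat x,\hat x']=\widehat{[x,x']}+\omega(x,x'),\qquad X\triangleright\hat x=\widehat{[X,x]_{\mathfrak s}}+\omega(X,x).\tag{19}$$

Apply (8) to $\hat x$ and compare constant terms. This gives
$$\Omega(X_a,X_b,x)=\omega(X_a,[X_b,x])-\omega(X_b,[X_a,x])-\omega([X_a,X_b],x)=d\omega(X_a,X_b,x).$$
Next, (9) gives
$$X_a\triangleright(\hat x\hat x')=(X_a\triangleright\hat x)\hat x'+\hat x(X_a\triangleright\hat x')+[X_a,x]_{\mathfrak h}\triangleright\hat x'+\psi'_a(x,x').$$
Antisymmetrising and comparing constant terms by means of (19), we find
$$\Omega(X_a,x,x')=\omega(X_a,[x,x'])-\omega([X_a,x],x')+\omega([X_a,x'],x)=d\omega(X_a,x,x').$$
Finally, $d\omega|_{\mathfrak s}=0$ by the Jacobi identity in $M$, and $d\omega|_{\mathfrak h}=0$ trivially. Hence $\Omega=d\omega$.

Conversely, let $\Omega=d\omega$ with $\omega|_{\mathfrak h}=0$. Write $\omega=t+\theta$, where $t|_{\mathfrak h}=t|_{\mathfrak s}=0$ and $\theta$ vanishes whenever an argument lies in $\mathfrak h$. Since $\Omega|_{\mathfrak s}=0$, the form $\theta$ is a 2-cocycle on $\mathfrak s$. The Campbell–Hausdorff formula in the corresponding central extension gives an additive group 2-cocycle $\varphi\in T\otimes T$ with bilinear part $\theta/2$.

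Twist the ordinary bicrossproduct by $F=e^\varphi$. The Hopf algebra with coproduct $F^{-1}\Delta(\cdot)F$ acts covariantly on $U(\mathfrak s)$, whose product is now preceded by the action of $F$ [16]. This Hopf algebra has the form (7)–(11) with $\chi=0$ and $\psi_a=D_a\varphi$. By (16), its 3-form has the components
$$-\theta([X_a,x],x')-\theta(x,[X_a,x'])=d\theta(X_a,x,x'),$$
and so equals $d\theta=\Omega-dt$. By Section 2 it is equivalent to $U_\kappa$. *This proves (C).*

Since $F-1$ lowers polynomial degree, the space just constructed is generated by $\mathfrak s$ and has a basis of ordered monomials. It is Sridharan's twisted enveloping algebra [19],
$$xx'-x'x=[x,x']+\theta(x,x').\tag{20}$$

The deformed interval found in [3] also has a general form. Take $\chi=\psi=0$, and let $\eta_{ij}\,x^i\otimes x^j$ be a non-degenerate symmetric tensor invariant under $x\mapsto[X,x]_{\mathfrak s}$ for all $X\in\mathfrak h$. Then
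$$Q=\eta_{ij}\big(x^ix^j-{\rm tr}_{\mathfrak s}({\rm ad}\,x^i)\,x^j\big)\in U(\mathfrak s)\tag{21}$$
is $\mathfrak h$-invariant. To see this, identify $S$ with the formal homogeneous space of $(\mathfrak l,\mathfrak h)$. The tensor defines an $\mathfrak l$-invariant metric, and by (10) and (11) the $v_a$ are Killing fields for it. The left-invariant field $x^i$ has divergence $-{\rm tr}_{\mathfrak s}({\rm ad}\,x^i)$, so $\langle f,Q\rangle=(\Box f)(e)$, where $\Box$ is the Laplace–Beltrami operator. Therefore
$$\langle f,X_a\triangleright Q\rangle=-(\Box v_af)(e)=-(v_a\Box f)(e)=0 .$$

&nbsp;

**4.** It remains to find the cocycles of the standard quantum groups, which we do by a parity argument. Suppose that $U$ has a continuous $\mathbb C$-linear involution $\tau$ with
$$\tau\hbar=-\hbar,\qquad\tau(ab)=\tau(b)\tau(a),\qquad\Delta\tau=(\tau\otimes\tau)\Delta,\qquad\tau|_{\mathfrak g}=-1\ \bmod\hbar .\tag{22}$$
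Then $\tau$ preserves $U'$ and induces an automorphism of the formal group $G^*$. If $Z$ lifts an element of $\mathfrak g$, then $\tau(\hbar Z)\equiv\hbar Z$ modulo $\hbar^2U$. So the differential of this automorphism is the identity, and hence so is the automorphism.

We may therefore replace the lifts $u_a,p_i$ of Section 2 by their averages under $\tau$. This gives
$$\tau p_i=p_i,\qquad\tau X_a=-X_a,$$
so that $\tau$ descends to $U_\kappa$ and fixes $T$ pointwise. In (8) and (9) the terms $\chi_{ab}$ and $\psi_a$ are even under $\tau$, while all other terms are odd. Hence $\chi=\psi=0$, whatever the coisotropic subalgebra.

The Drinfeld–Jimbo algebra $U_\hbar(\mathfrak g)$ of a semisimple $\mathfrak g$ has commuting primitive generators $H_i$, and generators $E_i^\pm$ with
$$[H_i,E_j^\pm]=\pm a_{ij}E_j^\pm,\qquad[E_i^+,E_j^-]=\delta_{ij}\frac{\sinh\hbar d_iH_i}{\sinh\hbar d_i},$$
$$\Delta E_i^\pm=E_i^\pm\otimes e^{\hbar d_iH_i/2}+e^{-\hbar d_iH_i/2}\otimes E_i^\pm$$
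(no summation), together with the $q$-Serre relations. The latter are even in $\hbar$ and are preserved up to sign when products are reversed. So negating $\hbar,H_i,E_i^\pm$ and reversing products defines an involution satisfying (22). Together with Section 3, *this proves (D).* The same $\tau$ serves for the multiparameter algebras, because $\tau\otimes\tau$ inverts every twist $\exp(\hbar\,r^{ij}H_i\otimes H_j)$.

Every symmetric pair gives an example. Let $\sigma$ be the complexified Cartan involution of a real form of $\mathfrak g$, with complexified Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$. After conjugation, $\mathfrak a$ lies in the Cartan subalgebra, $\mathfrak n\subset\mathfrak n_+$ and $\sigma\mathfrak n\subset\mathfrak n_-$. The double is $\mathfrak g\oplus\mathfrak g$, with the difference of the invariant forms on the two summands. In it $\mathfrak g$ is the diagonal, and $\mathfrak g^*$ consists of the pairs in $\mathfrak b_+\oplus\mathfrak b_-$ with opposite Cartan components.

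The graph $\{(Z,\sigma Z)\}$ is an isotropic subalgebra. Its elements with $Z\in\mathfrak k$ lie in $\mathfrak g$, and those with $Z\in\mathfrak a\oplus\mathfrak n$ lie in $\mathfrak g^*$. By dimension, the latter make up $\mathfrak k^\perp$. So $\mathfrak k$ is coisotropic, as is known from [20], and its matched pair is the Iwasawa decomposition itself. By (D),
$$U_\hbar(\mathfrak g)\ \longrightarrow\ U(\mathfrak k)\,{\triangleright\!\!\blacktriangleleft}\,\mathbb C[[\exp(\mathfrak a\oplus\mathfrak n)]]\qquad(R\to\infty).\tag{23}$$
The right-hand sides are the formal versions of the Iwasawa bicrossproducts studied in [16,21]. All of them, including the exceptional types, are thus contractions of Drinfeld–Jimbo algebras.

For $so(5)\supset so(4)$, with $\kappa$ restored, this matched pair has a basis in which
$$[x_i,x_0]=\frac{x_i}{\kappa},\qquad[N_i,x_0]=-x_i-\frac{N_i}\kappa,\qquad[N_i,x_j]=-\delta_{ij}x_0+\frac{\epsilon_{ijk}}\kappa M_k,$$
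the $x_i$ commute, and the $M_k$ act as rotations. For $s=e^{\vec P\cdot\vec x}e^{P_0x_0}$, formula (10) becomes
$${\rm Ad}_{s^{-1}}N_i=e^{-P_0/\kappa}N_i+\frac{\epsilon_{ijk}}\kappa P_jM_k-P_ix_0-\kappa\sinh\frac{P_0}\kappa\,x_i+\frac{e^{P_0/\kappa}}\kappa\Big(P_i\,\vec P\cdot\vec x-\tfrac12\vec P^2x_i\Big).$$
The left-invariant fields are $x_0=\partial/\partial P_0$ and $x_j=e^{-P_0/\kappa}\partial/\partial P_j$. So (9) and (11) give
$$\Delta N_i=N_i\otimes1+e^{-P_0/\kappa}\otimes N_i+\frac{\epsilon_{ijk}}\kappa P_j\otimes M_k,\qquad[N_i,P_0]=P_i,$$
$$[N_i,P_j]=\delta_{ij}\Big(\frac\kappa2\big(1-e^{-2P_0/\kappa}\big)+\frac{\vec P^2}{2\kappa}\Big)-\frac{P_iP_j}\kappa .$$
These are the relations of [3]. Since ${\rm tr}_{\mathfrak s}({\rm ad}\,x_0)=-3/\kappa$, formula (21) gives their interval $x_0^2-\vec x^2+3x_0/\kappa$.

This limit does not depend on the quantisation one starts from. Suppose that $\mathfrak l$ is simple and $\mathfrak h\neq0$ is semisimple. Then $H^3(\mathfrak l)$ is spanned by the Cartan 3-form, whose restriction is non-zero in $H^3(\mathfrak h)$. As $\Omega|_{\mathfrak h}=0$, we have $\Omega=d\omega$. As $H^2(\mathfrak h)=0$, we can add an exact form to make $\omega|_{\mathfrak h}=0$. So a quantum space exists for every $U$.

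If also $H^2(\mathfrak s)=0$, we can further make $\omega|_{\mathfrak s}=0$ by adding the differential of a 1-form that vanishes on $\mathfrak h$. The cocycles are then removable. This is the case for the Iwasawa pair of $so(n+1)\supset so(n)$ with $n\ge4$, because ${\rm ad}\,x_0$ acts invertibly on $\Lambda^2\mathfrak s^*$ and trivially on cohomology. Every quantised enveloping algebra with this matched pair therefore contracts to the $n$-dimensional κ-Poincaré algebra.

In general the cocycles cannot be dropped from (A), and the conditions in (B) and (C) are different. Twist the classical four-dimensional Poincaré algebra by $\exp(\frac12\hbar^2\theta^{\mu\nu}Y_\mu\otimes Y_\nu)$, with $\theta\neq0$ antisymmetric, and contract along the Lorentz algebra. Then $\Omega=d\theta$, and (20) is Moyal spacetime with its twisted symmetry [22]. The cocycles are not removable. Otherwise some $\theta-t$ would be closed on $\mathfrak l$, which is here the Poincaré algebra. It would then be exact, and so vanish on the abelian subalgebra $\mathfrak s$, forcing $\theta=0$.

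For a second example, take primitive generators with $[X_1,X_2]=\hbar Y$ and $Y$ central, and let $\mathfrak h$ be spanned by $X_1,X_2$. The limit has $[X_1,X_2]=p$. Here $\mathfrak l$ is abelian and $\Omega\ne0$, so there is no quantum space at all.

We end with two remarks on scope. First, every Hopf algebra of the form (7)–(9) is a κ-contraction, because substituting $p_i=\hbar Y_i$ in its relations gives a quantised enveloping algebra that contracts back to it. So κ-contractions and these cocycle bicrossproducts are the same class of Hopf algebras.

Second, the faster scalings $\hbar=(\kappa R)^{-n}$ with integer $n\geq2$ are included. After adjoining $\hbar^{1/n}$, we can regard $U$ as a quantisation of $\mathfrak g$ with zero cobracket, for which every subalgebra is coisotropic. Thus for every İnönü–Wigner contraction and every $n\ge1$, convergence of the Lie bialgebra implies convergence of the Hopf algebra in suitable generators, as the examples of [7] suggested. Contractions at fixed $q$, and convergence at the level of operator algebras, are not treated here.

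&nbsp;
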